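\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Classification of nonlinear waves in coupled reacting systems beyond the continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a chain of logistic reacting elements with harmonic bonds, without
taking the continuum limit. We prove that a nonnegative traveling pulse exists
if and only if its speed is at least an explicit value $c_*$, which exceeds the
speed of linear waves. For every such speed and every coupling strength we
classify all bounded traveling waves. They are the two equilibria, exactly one
periodic wave for each energy in an interval, and exactly one pulse. The same
threshold and an analogous classification hold for the kinks of a cubic model.
A comparison shows which predictions of the continuum equation survive on the
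lattice.
\end{abstract}

\maketitle

\section{Introduction}

A chain of identical reactors, with a scalar field $u_n$ at each site and
harmonic bonds between neighbors, evolves according to
\begin{equation}
\frac{d^2u_n}{dt^2}=v^2(u_{n+1}-2u_n+u_{n-1})+k\,[u_n-g(u_n)],
\label{lattice}
\end{equation}
where $v,k>0$. The choice $g(u)=u^2$ gives the logistic term of chemical and
population kinetics, and $u_n$ is then a density. Abramson, Bishop and
Kenkre~\cite{ABK} replaced Eq.~(\ref{lattice}) by its continuum limit
\begin{equation}
\frac{\partial^2u}{\partial t^2}=v^2\frac{\partial^2u}{\partial x^2}+k\,u(1-u),
\label{continuum}
\end{equation}
whose traveling waves are the orbits of a particle in a cubic potential. For
each speed $c>v$ they obtained, in terms of elliptic functions, a positive
periodic wave for every energy $-k/6<E<0$ and a pulse of height $3/2$ at $E=0$.

On the lattice the profile obeys an advance-delay equation. Its phase space is
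infinite dimensional and its initial value problem is ill posed, so the
mechanical analogy is lost. Small waves in Klein-Gordon chains have been
described by center manifold reduction~\cite{IK}. Bates and Zhang~\cite{BZ}
showed that supersonic pulses of the continuum equation persist on fine
lattices. Fixed point and variational methods give existence results for
sine-Gordon chains~\cite{katriel,KZ} and for convex
potentials~\cite{herrmann}. L.~A. and A.~L. Beklaryan~\cite{beklaryan}
constructed families of bounded waves for quadratic and more general
nonlinearities, through an initial value theory in exponentially weighted spaces
that needs a smallness condition on a Lipschitz constant.
Herrmann~\cite{herrmann} observed numerically that wave trains in convex chains
trace nested curves, as if governed by a planar Hamiltonian system, and noted
the lack of uniqueness results.

More is known for the fourth-order ordinary equation that approximates the
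lattice when $c\approx v$ and $k\ll v^2$~\cite{IP}. In the regime of real
exponents Amick and Toland~\cite{AT} proved that its pulse is unique, and
Peletier~\cite{peletier} and van den Berg~\cite{vdB} obtained phase-plane
descriptions of the bounded solutions of such equations. Those arguments use the
finite-dimensional phase space.

In this paper we classify the bounded traveling waves of Eq.~(\ref{lattice})
itself, with no restriction on amplitude, coupling or symmetry, for all speeds
down to a sharp threshold. We know of no earlier classification of this kind for
the chain. The main tool is a frequency-domain inequality, the circle criterion
of control theory. Its use to reduce infinite-dimensional dynamics to a plane is
due to R.~A. Smith~\cite{smith}, and related conditions appear in the theory of
inertial manifolds~\cite{miklavcic}. What is needed here is to verify the
inequality up to the threshold, with a constant large enough to cover every
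bounded wave, and to use it in both directions of the wave coordinate at once.
Section~\ref{waves} treats the logistic chain and Section~\ref{kinks} the cubic
model of Ref.~\cite{ABK}.

\section{Traveling waves}
\label{waves}

Put $u_n(t)=U(z)$ with $z=n-ct$ and $c>0$, and let $\epsilon=v^2/c^2$ and
$\kappa=k/c^2$. Equation~(\ref{lattice}) becomes
\begin{equation}
LU\equiv-U''+\epsilon\,[U(z+1)-2U(z)+U(z-1)]+\kappa U=\kappa\,g(U).
\label{profile}
\end{equation}
A \emph{wave} is a bounded real solution of Eq.~(\ref{profile}) on the whole
line. It is smooth, with bounded derivatives. A \emph{pulse} is a nonzero wave
that tends to zero at both ends. In this section $g(U)=U^2$, but we keep the
symbol $g$ in the arguments that will be used again in Section~\ref{kinks}.

Let $V'(U)=-k[U-g(U)]$ and $V(0)=0$, so that here $V=k(U^3/3-U^2/2)$. The
lattice form of the mechanical energy is
\begin{equation}
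E=\frac{c^2}{2}U'(z)^2+V(U(z))-v^2\iint_{y<z<x<y+1}U'(x)U'(y)\,dx\,dy .
\label{energy}
\end{equation}
For any twice differentiable function $U$,
\begin{equation}
dE/dz=c^2U'\,[\kappa g(U)-LU],
\label{dEdz}
\end{equation}
so $E$ is constant on a wave.

We have $Le^{sz}=D(s)e^{sz}$, with
\begin{equation}
D(s)=\kappa-s^2+2\epsilon(\cosh s-1).
\end{equation}
This function has a real zero precisely when $c\ge c_*$, where
\begin{equation}
c_*=\min_{r>0}\frac{\sqrt{k+4v^2\sinh^2(r/2)}}{r}>v .
\label{cstar}
\end{equation}
Our main result is the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $g(U)=U^2$. If $c<c_*$, there is
no nonnegative pulse. If $c\ge c_*$, every nonzero wave is positive, and up to
translation the waves are exactly:}
\begin{enumerate}
\item \emph{The constants $0$ and $1$.}
\item \emph{One periodic wave for each $E\in(-k/6,0)$. It is even, and decreases
strictly from its maximum at $0$ to its minimum half a period later. The period
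is continuous in $E$. It diverges as $E\to0$ and tends to $2\pi/\omega_0$ as
$E\to-k/6$, where $c^2\omega_0^2=k+4v^2\sin^2(\omega_0/2)$.}
\item \emph{One pulse, with $E=0$. It is even and strictly decreasing for $z>0$,
and $4/3<U(0)<3/2$.}
\end{enumerate}

The proof goes through statements (A)--(H) below. We write
$\hat f(s)=\int e^{sz}f(z)\,dz$ and $s=r+i\xi$. Integrals without limits are
over the real line.

\subsection{Minimal speed and bounds on the amplitude}

\noindent\textbf{(A)} \emph{If $c<c_*$, a nonnegative wave that tends to zero at
one end vanishes identically.}

\smallskip
In this case $D>0$ on the real axis and $D(r)/\cosh r\to2\epsilon$ at infinity.
Hence $D(r)\ge2\delta\cosh r$ for some $\delta>0$. The Gaussian
$\varphi=e^{-\alpha z^2/2}$ with $\alpha=\delta/\epsilon$ satisfies
\[
L\varphi/\varphi=D(\alpha z)+\alpha-2\epsilon(1-e^{-\alpha/2})\cosh\alpha z\ge\delta .
\]
By reflection, suppose $U\to0$ as $z\to+\infty$. Choose $z_0$ so that
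$\kappa g(U)\le\delta U/2$ for $z>z_0$. Integrating Eq.~(\ref{profile}) against
$\varphi(z-Z)$ gives
\[
\frac{\delta}{2}\int_{z_0}^\infty U(z)\varphi(z-Z)\,dz\le
\kappa\sup g(U)\int_{-\infty}^{z_0}\varphi(z-Z)\,dz .
\]
Divide by $\varphi(z_0-Z)$ and let $Z\to\infty$. The right side tends to zero,
while $\varphi(z-Z)/\varphi(z_0-Z)\to\infty$ for each $z>z_0$. Thus $U=0$ for
$z>z_0$. Equation~(\ref{profile}) then gives $U=0$ for $z>z_0-1$, and repetition
proves (A).

\medskip
From now on $c\ge c_*$, so $\epsilon<1$. Define $\eta>0$ by
$\epsilon\sinh\eta=\eta$. On the positive axis $D$ decreases up to $\eta$ and
increases afterwards. Therefore $D(\eta)\le0$, and $D$ has exactly one zero
$\lambda$ in $(0,\eta]$. This zero is simple if $c>c_*$, and it is double, with
$\lambda=\eta$, if $c=c_*$. Since $\epsilon|\sinh r|\le|r|$ for $|r|\le\eta$,
\begin{equation}
\im D(r+i\xi)=-2(r\xi-\epsilon\sinh r\,\sin\xi)\ne0
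\qquad(0<|r|\le\eta,\ \xi\ne0).
\label{imag}
\end{equation}
Also, $D(i\xi)=\kappa+\xi^2-2\epsilon(1-\cos\xi)$ has positive derivative for
$\xi>0$.

Let $K(z)=\epsilon\lambda^{-1}\sinh[\lambda(1-|z|)]$ for $|z|\le1$, and $K=0$
elsewhere. Direct integration gives
\begin{equation}
D(s)=(\lambda^2-s^2)[1-\hat K(s)],\qquad
\hat K(0)=1-\frac{\kappa}{\lambda^2}<1,\qquad
\hat K(\lambda)=\frac{\epsilon\sinh\lambda}{\lambda}\le1 .
\label{factor}
\end{equation}
In particular $\lambda^2>\kappa$. Convolution with $K$ is a contraction on
bounded functions, so every wave satisfies
\begin{equation}
\lambda^2U-U''=\kappa\sum_{j\ge0}K^{*j}*g(U),
\label{neumann}
\end{equation}
where $K^{*j}$ is the $j$-fold convolution. Equivalently,
\begin{equation}
U=G*g(U),\qquad G=\frac{\kappa}{2\lambda}\,e^{-\lambda|z|}*\sum_{j\ge0}K^{*j}.
\label{green}
\end{equation}
The kernel $G$ is positive, even and decreasing in $|z|$. It has unit integral,
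and $\hat G=\kappa/D$ for $|\re s|<\lambda$. Because $g(U)\ge0$, every nonzero
wave is positive. Because the right side of Eq.~(\ref{neumann}) is nonnegative,
\begin{equation}
|U'|\le\lambda U .
\label{harnack}
\end{equation}

\noindent\textbf{(B)} \emph{Every wave satisfies $2\kappa\sup U<N$, where}
\begin{equation}
N=\min(3\lambda^2,9\kappa)>3\kappa .
\end{equation}

Let $m=\sup U>0$. Passing to a limit of translates, we may assume $U(0)=m$.

Suppose first that $m\ge3\lambda^2/(2\kappa)$. Then
$\Theta(u)=\kappa u^3/3-\lambda^2u^2/2$ satisfies $\Theta\le\Theta(m)$ on
$[0,m]$. By Eq.~(\ref{neumann}), $U''<\lambda^2U-\kappa U^2$, so $U''(0)<0$. On
the maximal interval $(0,z_1)$, $z_1\le\infty$, on which $U'<0$, the function
$U'^2/2+\Theta(U)$ increases strictly from the value $\Theta(m)$. This is
impossible, since $U'\to0$ as $z\to z_1$. Hence $2\kappa m<3\lambda^2$.

Next, Eq.~(\ref{factor}) gives
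\[
\hat K(0)-\hat K(i\xi)=\int K\,(1-\cos\xi z)\,dz
\le\frac{\xi^2}{\lambda^2}\int K\,(\cosh\lambda z-1)\,dz
\le\frac{\xi^2}{\lambda^2}[1-\hat K(0)],
\]
so that $D(i\xi)\le\kappa(1+\xi^2/\lambda^2)^2$. By Eq.~(\ref{harnack}),
$U\ge me^{-\lambda|z|}$, with strict inequality for small $z\ne0$. Parseval's
formula now yields
\[
m=\int G\,U^2dz>m^2\int G\,e^{-2\lambda|z|}dz
\ge\frac{m^2}{2\pi}\int\frac{4\,d\xi}{(1+\xi^2)^2(4+\xi^2)}=\frac29\,m^2 .
\]
Thus $m<9/2$, which completes the proof of (B).

\medskip
The set of waves is therefore compact under locally uniform convergence of all
derivatives. Moreover, the difference $w=U_1-U_2$ of two distinct waves solves a
linear equation
\begin{equation}
Lw=Ww,\qquad 0<W(z)<N\ \mbox{ for all }z,
\label{linear}
\end{equation}
with $W=\kappa\int_0^1g'(U_2+\tau w)\,d\tau=\kappa(U_1+U_2)$. The linearization
about a nonconstant wave, or about $U=1$, has the same form with
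$W=\kappa g'(U)$.

\subsection{Reduction to a plane}

The following inequality shows that the constant $N$ is small enough, even at
$c=c_*$.

\medskip\noindent\textbf{(C)} \emph{On the lines $\re s=\pm\eta$ we have
$|D|^2\ge N\re D$. Equivalently, $|D-\beta|\ge\beta$ with $\beta=N/2$.}

\smallskip
By symmetry take $s=\eta+i\xi$ with $\xi\ge0$. Put $\mu=N/\eta^2\le3$ and
$\sigma=\eta\coth\eta-1$. Since $D(\eta)\le0$,
\begin{equation}
\re D\le\xi^2-2(1+\sigma)(1-\cos\xi),\qquad \im D=-2\eta(\xi-\sin\xi).
\label{reim}
\end{equation}
With $\theta=\eta/2$, the inequality $D(\eta)\le0$ also reads
$\kappa/\eta^2\le1-\theta^{-1}\tanh\theta$. Now
$\sigma=(\theta\coth\theta-1)+\theta\tanh\theta$, and each of these two terms is
at least $1-\theta^{-1}\tanh\theta$. For the first, use $x+1/x\ge2$. For the
second, use $\tanh\theta\ge\theta/\sqrt{1+\theta^2}\ge\theta/(1+\theta^2)$.
Hence $\sigma\ge2\kappa/\eta^2\ge2\mu/9$.

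By Eq.~(\ref{reim}), the bound $(\im D)^2\ge N\re D$ will follow from
\begin{equation}
4(\xi-\sin\xi)^2+\tfrac49\mu^2(1-\cos\xi)\ge\mu\,[\xi^2-2(1-\cos\xi)] .
\label{trig}
\end{equation}
For $\xi\le\pi$ we have $\xi-\sin\xi\ge\xi^3/6-\xi^5/120\ge\xi^3/12$ and
$\sqrt{1-\cos\xi}\ge\sqrt2\,\xi/\pi$. The left side of (\ref{trig}) is then at
least
\[
\frac83\,\mu\,(\xi-\sin\xi)\sqrt{1-\cos\xi}
\ge\frac{8\sqrt2}{3\pi}\,\frac{\mu\xi^4}{12}\ge\frac{\mu\xi^4}{12},
\]
and the right side is at most $\mu\xi^4/12$. For $\xi\ge\pi$ the right side is
at most $3(\xi^2-\sin^2\xi)$, and
\[
4(\xi-\sin\xi)^2-3(\xi^2-\sin^2\xi)=(\xi-\sin\xi)(\xi-7\sin\xi)>0 .
\]
Indeed, $\sin\xi\le0$ on $[\pi,2\pi]$ and $\sin\xi<0.72$ on $[2\pi,7]$. This
proves (C).

\medskip
Let $X_\pm=L^2(e^{\mp2\eta z}dz)$, with norms $\|\cdot\|_\pm$. By (C) and
Plancherel's theorem, $L-\beta$ has an inverse $\Gamma_\pm$ on $X_\pm$, of norm
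at most $1/\beta$. It is convolution with
$(2\pi i)^{-1}\int e^{sz}[D(s)-\beta]^{-1}ds$, taken along $\re s=\pm\eta$.

By Eq.~(\ref{imag}), the zeros of $D-\beta$ between these lines lie on the axes.
None is real, because $D\le\kappa<\beta$ on $[-\eta,\eta]$. There are thus
exactly two, $\pm i\omega$, and they are simple. The residue theorem gives, for
$f\in X_+\cap X_-$,
\begin{equation}
(\Gamma_+-\Gamma_-)f(z)=-\frac{1}{\omega-\epsilon\sin\omega}
\int\sin[\omega(z-y)]\,f(y)\,dy .
\label{residue}
\end{equation}

To treat both directions together, set
\[
\rho=\frac{1}{2\cosh2\eta z},\qquad \chi=\rho\,e^{2\eta z},\qquad
X=L^2(\rho\,dz),
\]
and denote the norm of $X$ by $\|\cdot\|$. Then
\[
\|\chi f\|_+^2+\|(1-\chi)f\|_-^2=\|f\|^2,\qquad
\|f_++f_-\|^2\le\|f_+\|_+^2+\|f_-\|_-^2 ,
\]
the second by the Cauchy-Schwarz inequality at each $z$. Consequently the
operator
\[
Sf=\Gamma_+(\chi f)+\Gamma_-((1-\chi)f)
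\]
has norm at most $1/\beta$ on $X$.

The commutator $Cw=L(\chi w)-\chi Lw$ is a combination of $w$, $w'$ and
$w(z\pm1)$ with coefficients of order $e^{-4\eta|z|}$. We define
\begin{equation}
p(w)=\int\sin(\omega z)\,Cw\,dz,\qquad q(w)=\int\cos(\omega z)\,Cw\,dz,\qquad
\Pi=(p,q).
\end{equation}
The operator $C$ is antisymmetric, and it changes sign under $z\to-z$ because
$\chi(-z)=1-\chi(z)$. Hence $p$ is integration of $w$ against an even function,
and $q$ is integration against an odd function $\psi$. Both functions decay like
$e^{-4\eta|z|}$. In particular $\Pi$ is continuous on the set of waves.

\medskip\noindent\textbf{(D)} \emph{Let $w,w',w''\in X$, and let $w$ solve
Eq.~(\ref{linear}). If $\Pi(w)=0$, then $w=0$.}

\smallskip
Apply $\Gamma_+$ to $(L-\beta)(\chi w)$, apply $\Gamma_-$ to
$(L-\beta)((1-\chi)w)$, and add. This gives
\[
w=S[(W-\beta)w]+(\Gamma_+-\Gamma_-)Cw .
\]
The last term vanishes by Eq.~(\ref{residue}). Since $|W-\beta|<\beta$
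everywhere, a nonzero $w$ would satisfy
$\|w\|\le\|(W-\beta)w\|/\beta<\|w\|$. This proves (D).

\medskip
It follows that \emph{$\Pi$ is one-to-one on the set of waves}. The pair $(p,q)$
takes the place of position and velocity in the mechanical analogy. It also
follows that the solutions of Eq.~(\ref{linear}) considered in (D) form a space
$\mathcal N_W$ of dimension at most two. A nonzero even element of
$\mathcal N_W$ has $p\ne0$, and a nonzero odd element has $q\ne0$.

\medskip\noindent\textbf{(E)} \emph{A wave is either periodic or tends to a
constant wave at each end. Periodic waves and pulses have an even translate.}

\smallskip
Let $Q(z)=q(U(z+\cdot))$. If $Q(z)=0$, the waves $U(z+\cdot)$ and $U(z-\cdot)$
have the same image under $\Pi$, so $U$ is symmetric about $z$. If $Q$ has two
zeros, $U$ is therefore periodic.

Since $\psi$ is odd, $\Psi(y)=\int_y^\infty\psi$ is integrable, and $Q$ is the
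derivative of the bounded function $\int\Psi(y)U(z+y)\,dy$. So $Q$ has a zero
when $U$ is periodic or a pulse.

If $U$ is not periodic, $Q$ has a fixed sign near each end. It is then
integrable and uniformly continuous, so it tends to zero. Every limit of
translates $U(z_j+\cdot)$, $|z_j|\to\infty$, is thus symmetric about every
point, and hence constant. There are finitely many constant waves, so $U$
converges to one of them at each end.

\subsection{Periodic solutions}

Write an even wave of period $\ell$ as $U(z)=\Phi(z/\ell)$. Then
Eq.~(\ref{profile}) reads
\[
F(\Phi,\ell)\equiv-\ell^{-2}\Phi''
+\epsilon\,[\Phi(\cdot+1/\ell)-2\Phi+\Phi(\cdot-1/\ell)]+\kappa[\Phi-g(\Phi)]=0 .
\]
We regard $F$ as a map from even $C^2$ functions of period one, and $\ell>0$, to
even continuous functions of period one. It is $C^1$, the derivative
$F_{\Phi\ell}$ is continuous, and $F_\Phi$ is Fredholm of index zero.

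\medskip\noindent\textbf{(F)} \emph{All even waves near $U=1$, other than $1$
itself, belong to one family of small oscillations, which covers a punctured
neighborhood of $p(1)$. No nonperiodic wave tends to $1$ at either end.}

\smallskip
At $\Phi=1$ the operator $F_\Phi$ multiplies the $j$th cosine mode by
$D(2\pi ij/\ell)-\kappa g'(1)$. The equation $D(i\omega_0)=\kappa g'(1)$ has one
positive root, which is the $\omega_0$ of Theorem~1. At $\ell=2\pi/\omega_0$
only the multiplier with $j=1$ vanishes, and its derivative in $\ell$ is not
zero. These are the hypotheses of the Crandall-Rabinowitz theorem on bifurcation
from a simple eigenvalue~\cite{CR}. It provides a continuous family of even
periodic waves
\[
U_a(z)=1+a\cos(\omega_az)+o(a),\qquad \omega_a\to\omega_0\quad(a\to0),
\]
with the error measured in $C^2$. Uniformly in $z$,
\[
\Pi(U_a(z+\cdot))=\Pi(1)+a\,(p_0\cos\omega_az,\,-q_0\sin\omega_az)+o(a),
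\]
where $p_0=p(\cos\omega_0z)$ and $q_0=q(\sin\omega_0z)$ are nonzero by (D).

The values $p(U_a)$ therefore fill a neighborhood of $p(1)$. An even wave is
determined by $p$, which gives the first assertion. Further, the closed curves
$\Pi(U_a(z+\cdot))$ wind once around $\Pi(1)$ and shrink to it. If a nonconstant
wave $U$ tends to $1$, the path $\Pi(U(z+\cdot))$ must meet one of them. Since
$\Pi$ is one-to-one, $U$ is a translate of some $U_a$, and so it is periodic.

\medskip\noindent\textbf{(G)} \emph{Every nonconstant even periodic wave $U$
lies on a $C^1$ curve $U_\tau$ of such waves, with $U_0=U$, along which
$dp/d\tau\ne0$ and $dE/d\tau\ne0$. The minimal period is continuous on this
curve.}

\smallskip
Let $\ell$ be the minimal period and $W=\kappa g'(U)$. The full derivative of
$F$ has index one. An element $(\dot\Phi,\dot\ell)$ of its kernel gives an even
solution of Eq.~(\ref{linear}),
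\[
w(z)=\dot\Phi(z/\ell)-(\dot\ell/\ell)\,z\,U'(z),
\]
which grows at most linearly. This correspondence is one-to-one because $zU'$ is
unbounded. By (D) the kernel has dimension at most one. It therefore has
dimension one, and the derivative is onto.

The implicit function theorem gives the curve, with tangent
$w=\partial_\tau U_\tau|_{\tau=0}\ne0$. By (D), $dp/d\tau=p(w)\ne0$. The period
$\ell_\tau$ is minimal for small $\tau$, since otherwise $U$ would be constant
or have a period shorter than $\ell$.

For the energy, note that $U'$ is odd and $w$ is even, so they span
$\mathcal N_W$. Put $h=(L-W)(\chi w)=Cw$. Linearize the identity (\ref{dEdz}) at
$U$ in the direction $\chi w$, and integrate over the line. As
$\chi(-\infty)=0$ and $\chi(+\infty)=1$, with exponential convergence, we obtain
\begin{equation}
\frac{dE}{d\tau}=-c^2\int U'h\,dz .
\label{dE}
\end{equation}

Because $W$ is periodic, $\sup|W-\beta|<\beta$. Hence $L-W$ has inverses $A_\pm$
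on $X_\pm$, and each is the transpose of the other. The operator $A=A_+-A_-$ is
antisymmetric and maps $X_+\cap X_-$ into $\mathcal N_W$. We have $A_+h=\chi w$
and $A_-h=-(1-\chi)w$, so $Ah=w$ and $\int wh\,dz=0$.

If (\ref{dE}) vanished, $h$ would be orthogonal to all of $\mathcal N_W$. For
every test function $f$ we would then have
\[
\int wf\,dz=\int(Ah)f\,dz=-\int h\,Af\,dz=0,
\]
contradicting $w\ne0$. This proves (G).

\subsection{Traveling pulse at $E=0$}

\noindent\textbf{(H)} \emph{Two positive waves that tend to zero as
$z\to+\infty$ are translates of each other.}

\smallskip
We match the leading tails by a translation, as Diekmann and Kaper~\cite{DK} did
for monostable fronts, and then apply (C).

Let $U$ be such a wave, let $0<r<\lambda$, and choose $0<\delta<D(r)/\kappa$.
Then $g(U)\le\delta U+f$, where $f\ge0$ is bounded and vanishes for large
positive $z$. Iterating Eq.~(\ref{green}) gives
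$U\le\sum_{j\ge0}\delta^jG^{*(j+1)}*f$, so $\hat U(r)<\infty$. By
Eq.~(\ref{harnack}), $e^{rz}U$ is bounded.

Since $g(U)=O(U^2)$, the integral $\int e^{\lambda z}g(U)\,dz$ is finite and
positive. Given two waves $U_1,U_2$ as in (H), translate one of them so that
these integrals agree. Suppose that $w=U_1-U_2\ne0$, and put $h=Ww=Lw$. Then
$\hat h(\lambda)=0$, and $\hat w=\hat h/D$ for $0<\re s<\lambda$. Also,
$e^{rz}W$ is bounded for $0<r<\lambda$.

Let $r_0\in[\lambda,\eta]$ be the supremum of the $r\in(0,\eta)$ for which
$e^{rz}w$ is bounded. Then $\hat h$ is analytic for $0<\re s<r_0+\lambda$, and
bounded on closed substrips. By Eq.~(\ref{imag}), the only zero of $D$ with
$0<\re s\le\eta$ is $\lambda$, and it is simple if $\lambda<\eta$. So $\hat h/D$
is analytic for $0<\re s<\min(\eta,r_0+\lambda)$, and it is $O(\xi^{-2})$.
Shifting the inversion contour shows that $e^{rz}w$ is bounded for every $r$ in
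this range. Hence $r_0=\eta$.

For $r$ slightly less than $\eta$, Parseval's formula gives
\[
\int e^{2rz}Ww^2dz=\frac1{2\pi}\int|\hat h(r+i\xi)|^2\,
\re\frac1{D(r+i\xi)}\,d\xi .
\]
At $\lambda$ the function $D$ vanishes to order at most two and $|\hat h|^2$ to
order at least two. The integrand is therefore bounded by a constant times
$(1+\xi^2)^{-1}$ up to $r=\eta$, even when $c=c_*$. Letting $r\to\eta$ and using
(C), we find
\[
\int e^{2\eta z}Ww^2dz\le\frac1N\int e^{2\eta z}W^2w^2dz<\infty .
\]
This contradicts $0<W<N$, and (H) follows.

\medskip
We can now complete the proof of Theorem~1. The case $c<c_*$ is (A). For
$c\ge c_*$, statements (E), (F) and (H) show that a nonconstant wave is either
periodic or a pulse, and that there is at most one even pulse $U_*$.

\medskip\noindent\emph{Existence and uniqueness.} The functional $p$ maps the
even waves homeomorphically onto a compact set $I\subset\mathbb R$. Let
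$I_{\rm per}$ be the image of the nonconstant periodic ones. By (G) it is open
in $\mathbb R$. The endpoints of its components lie in $I\setminus I_{\rm per}$,
which consists of $p(0)$, $p(1)$ and, if the pulse exists, $p(U_*)$.

By (F), $I_{\rm per}$ has a component on each side of $p(1)$. Their other
endpoints can only be $p(0)$ and $p(U_*)$. Thus the pulse exists, and there are
no further components.

The energy is continuous on $I$ and, by (G), strictly monotone on each
component. It equals $-k/6$ at $U=1$, and it vanishes at $U=0$ and at $U_*$.
Hence each $E\in(-k/6,0)$ is attained by exactly two even periodic waves, and no
other energy is attained by one. A nonconstant periodic wave has two distinct
even translates, half a period apart. It is therefore determined by $E$ up to
translation.

\medskip\noindent\emph{Shape.} Consider the component that contains $U_a$ for
small $a>0$. These waves satisfy
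\begin{equation}
U'<0\ \mbox{ on }(0,\ell/2),\qquad U''(0)<0<U''(\ell/2).
\label{hump}
\end{equation}
This condition is open on the component. To see that it is closed, let $U$ be a
nonconstant limit, so that $y=U'\le0$ on $[0,\ell/2]$.

The kernel $K$ is convex on each half-line. Its periodization $K_\ell$ is thus
convex on $(0,\ell)$ and symmetric about $\ell/2$, and so it is nonincreasing on
$[0,\ell/2]$. It follows that $K_\ell(z-x)\ge K_\ell(z+x)$ for
$x,z\in[0,\ell/2]$. Hence convolution with $K$ preserves the sign on
$[0,\ell/2]$ of odd functions of period $\ell$.

Differentiating Eq.~(\ref{neumann}) now gives $\lambda^2y-y''\le0$ on
$[0,\ell/2]$, with $y=0$ at the ends. The strong maximum principle and Hopf's
lemma yield (\ref{hump}), which therefore holds on the whole component.

On this component $U(0)=\max U\ge1$, because $\max U\le(\max U)^2$ by
Eq.~(\ref{green}). So its far endpoint is $U_*$ and not $0$. The period diverges
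there, since $U_*$ is not periodic, and it tends to $2\pi/\omega_0$ at the other
end by (F). In the limit $U_*'\le0$ for $z>0$, and the same maximum principle on
the half-line gives $U_*'<0$.

\medskip\noindent\emph{Height.} Let $m=U_*(0)$. At $z=0$ the double integral in
Eq.~(\ref{energy}) is negative and $E=0$. Hence $V(m)<0$, that is, $m<3/2$.

For the lower bound, put $f=U_*^2$, and let $J$ be the odd function equal to
$\int_z^\infty G$ for $z>0$. Equation~(\ref{green}) reads $U_*-f=-J*f'$.
Multiply by $f'$ and integrate over $z>0$. The part of the convolution over
$y>0$ cancels by antisymmetry, leaving
\[
\frac{m^4}{2}-\frac{2m^3}{3}
=-\int_0^\infty\!\!\int_{-\infty}^0J(z-y)f'(z)f'(y)\,dy\,dz>0 .
\]
Thus $m>4/3$, and Theorem~1 is proved.

\subsection{Validity of the continuum approximation}

The waves of Ref.~\cite{ABK} are limits of those in Theorem~1. Fix $c>v$ and
$E/k\in(-1/6,0]$, and let $k\to0$, which amounts to shrinking the lattice
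spacing. Then $c>c_*$ eventually. With $\Lambda=\max(1-|z|,0)$,
Eq.~(\ref{profile}) is
\[
U''-\epsilon\,\Lambda*U''=\kappa\,U(1-U).
\]
Since $\int\Lambda=1$ and $0<U<9/2$, we get $U''=O(\kappa)$ uniformly in $z$.
Interpolation gives $U'=O(\kappa^{1/2})$, and differentiating the equation gives
$U'''=O(\kappa^{3/2})$.

In the variable $x=\sqrt\kappa\,z$, the waves centered at a maximum are
therefore precompact in $C^2$ on bounded intervals. Any limit satisfies
\[
(1-\epsilon)U_{xx}=U(1-U),\qquad
\frac{1-\epsilon}{2}U_x^2+\frac{U^3}{3}-\frac{U^2}{2}=\frac Ek,
\]
with $U_x(0)=0$ and $U(0)\ge1$. These conditions determine it as the elliptic
wave, or the pulse, of Eq.~(\ref{continuum}).

At any finite spacing, however, the continuum equation overestimates the height
of the pulse and misses its minimal speed. The conditions $D(\eta)=D'(\eta)=0$
give that speed in parametric form:
\begin{equation}
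\frac{c_*^2}{v^2}=\frac{\sinh\eta}{\eta},\qquad
\frac{k}{v^2}=\eta\sinh\eta-2\cosh\eta+2 .
\end{equation}
For $k\ll v^2$ this gives $c_*^2=v^2+v\sqrt{k/3}+O(k)$, in agreement with the
boundary of the regime treated in Ref.~\cite{AT} for the fourth-order equation.
For $k\gg v^2$ it gives $c_*\sim\sqrt k/\ln(k/v^2)$. Throughout the window
$v<c<c_*$, Eq.~(\ref{continuum}) has a positive pulse and the lattice has no
nonnegative one.

\section{Front solutions for a related system}
\label{kinks}

The second model of Ref.~\cite{ABK} has the force $ku(1-u)(1-2u)$. It
corresponds to
\[
g(U)=3U^2-2U^3,\qquad V(U)=-\tfrac k2\,U^2(1-U)^2 .
\]
In this section a wave is a solution of Eq.~(\ref{profile}) with $0\le U\le1$.
The operator $L$ and the speed $c_*$ are unchanged, and $U\to1-U$ is now a
symmetry.

\medskip\noindent\textbf{Theorem 2.} \emph{If $c<c_*$, no nonconstant wave tends
to $0$ or to $1$ at either end. If $c\ge c_*$, the waves are, up to translation,
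exactly the constants $0$, $1/2$ and $1$, one periodic wave for each
$E\in(-k/32,0)$, one strictly increasing kink from $0$ to $1$, and its mirror
image.}

\medskip
The first assertion is (A), applied to $U$ and to $1-U$. For $c\ge c_*$,
Eq.~(\ref{green}) shows that nonconstant waves satisfy $0<U<1$. On that interval
$0<\kappa g'\le3\kappa/2<N$, so Eq.~(\ref{linear}) holds without the need for
(B). The proofs of (C)--(H) then apply as written, with the equilibrium $1$ in
(F) replaced by $1/2$, where $g'=3/2$.

It remains to construct one kink. Fronts of convolution equations of this type
go back to Ermentrout and McLeod~\cite{EM}; here monotone iteration is enough.
With $y=U-1/2$, Eq.~(\ref{green}) reads
\[
y=Ty\equiv G*\left(\tfrac32y-2y^3\right).
\]
Since $G$ is even and decreasing in $|z|$, the map $T$ preserves the order on
$z>0$ of odd functions with $|y|\le1/2$. The iterates of
$\frac12\operatorname{sgn}z$ are odd and nondecreasing in $z$, and on $z>0$ they
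form a decreasing sequence.

For a lower barrier, let $Z=4\int|z|G\,dz$, and let $y_0$ be odd and equal to
$\frac14\min(z/Z,1)$ for $z>0$. On $z>0$ the function $G*y_0$ is concave and
increasing. It vanishes at $0$ and is at least $3/16$ at $Z$, so
$G*y_0\ge\frac34y_0$ there. Since $\frac32y-2y^3\ge\frac43y$ for
$0\le y\le1/4$, we have $Ty_0\ge y_0$ on $z>0$.

The iterates thus converge to an odd nondecreasing solution with $y\ge y_0$ on
$z>0$. Its limit at $+\infty$ is a positive fixed point of $\frac32y-2y^3$, so
it equals $1/2$. Differentiating Eq.~(\ref{green}) shows that $U'>0$.

By (E) and (F), a nonperiodic wave tends to $0$ or $1$ at $+\infty$. By (H),
applied to $U$ or $1-U$, it is a translate of this kink or of its mirror image.
Neither has an even translate, so $I\setminus I_{\rm per}$ consists of $p(0)$,
$p(1/2)$ and $p(1)$. As before, $I_{\rm per}$ has two components, and on each of
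them $E$ runs monotonically from $V(1/2)=-k/32$ to $0$. This proves Theorem~2.

In particular, at speeds $c\ge c_*$ kinks and antikinks cannot bind into a
steadily traveling pulse, or into any other finite group, with values in
$[0,1]$.

\section{Conclusion}

For two chains of harmonically coupled reactors, the phase portrait of the
continuum theory holds on the lattice at every coupling strength, provided that
$c\ge c_*$. The energy labels the periodic waves one-to-one, the solitary waves
are unique up to symmetry, and there are no other waves in the classes
considered. Below $c_*$ the portrait fails, because no nonnegative wave can
decay into the empty state. As in Fisher's equation, the minimal speed is fixed
by the linearization about that state, although the transport here is wave-like.

We have not classified the waves with $c<c_*$, nor proved that the period and
the height increase with $E$. We make no claim of stability, and the pulses and
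kinks travel on unstable backgrounds. The collisions of kinks and antikinks
raised in Ref.~\cite{ABK} are not traveling waves and remain outside this
analysis.

\end{document}
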